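\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$L^p$ decay for the 1D damped wave equation]{A short proof of the $L^p$ decay estimates for the 1D wave equation with nonlinear localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the energy decay estimates of Chitour, Kafnemer, Martinez and Mebkhout for a string with fixed ends and a nonlinear damping acting on a subinterval, in the space $W^{1,p}_0\times L^p$.

A single argument covers all $p\in(1,\infty)$. It also removes the arbitrarily small loss in their exponents, which answers a question of theirs.

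The proof needs neither multipliers nor Gronwall type integral inequalities. Like the work of Chitour and Nguyen on linear damping, it follows the characteristics. Its two ingredients are an observability estimate, which comes from the triangle inequality for translations of the circle, and a homogeneous inequality in two real variables.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large time behaviour of the solutions of
\begin{equation}\label{wave}
\begin{cases}
z_{tt}-z_{xx}+a(x)g(z_t)=0, & t>0,\ 0<x<1,\\
z(t,0)=z(t,1)=0, & t>0,\\
(z,z_t)(0,\cdot)=(z_0,z_1).
\end{cases}
\end{equation}
The coefficient $a\ge0$ may vanish outside a small interval. The feedback $g$ has the sign of its argument, but it may be very flat at the origin. The data are taken in
\[
X_p:=W^{1,p}_0(0,1)\times L^p(0,1),\qquad 1<p<\infty,
\]
and the size of a solution is measured by the energy
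\begin{equation}\label{energy}
E_p(t):=\frac1p\int_0^1\bigl(|z_x+z_t|^p+|z_x-z_t|^p\bigr)\,dx ,
\end{equation}
which is comparable to $\|(z,z_t)(t)\|_{X_p}^p$.

Chitour, Kafnemer, Martinez and Mebkhout \cite[Theorems 2.4 and 2.5]{CKMM} estimated the decay of $E_p$ in terms of the behaviour of $g$ near $0$, by one multiplier argument for $p>2$ and another for $p<2$. We show that all their decay estimates follow from an elementary bound on the energy lost during one period of the undamped string.

We first state the result, and then describe what its proof owes to earlier work.

\section{Main results}

\subsection{Assumptions}\hfill

Throughout, $p\in(1,\infty)$, $\R_+=[0,\infty)$, and the following two hypotheses hold.

\smallskip
$\mathbf{(H_1)}$ The function $a\in L^\infty(0,1)$ is nonnegative, and $a\ge a_0>0$ on some nonempty open interval $\omega\subset(0,1)$.

\smallskip
$\mathbf{(H_2)}$ The function $g:\R\to\R$ is continuous and $sg(s)\ge0$ for all $s$. For some constants $0<\alpha\le\beta$ and some odd, strictly increasing $g_0:[-1,1]\to\R$,
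\[
|g_0(s)|\le|g(s)|\le\beta|s|\quad\text{if }|s|\le1,
\qquad
\alpha|s|\le|g(s)|\le\beta|s|\quad\text{if }|s|\ge1 .
\]

Both follow from the hypotheses of the stability theorems in \cite{CKMM}.

\subsection{Weak solutions}\hfill

\begin{Definition}
A \emph{weak solution} of \eqref{wave} is a function
\[
z\in L^\infty_{\rm loc}(\R_+;W^{1,p}_0(0,1))\cap W^{1,\infty}_{\rm loc}(\R_+;L^p(0,1))
\]
that satisfies the first line of \eqref{wave} in the sense of distributions.
\end{Definition}

We check in Section \ref{sec-riemann} that $(z,z_t)$ is then continuous with values in $X_p$, so that the initial condition makes sense. We also recall there why each initial condition gives exactly one weak solution when $g$ is globally Lipschitz, as it is in \cite[$(\mathbf H_3)$]{CKMM}. The decay estimates hold for every weak solution, whether or not $g$ is Lipschitz or monotone.

\subsection{Stability results}\hfill

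\begin{Theorem}\label{thm}
Let $p\in(1,\infty)$, assume $\mathbf{(H_1)}$ and $\mathbf{(H_2)}$, and let $z$ be a weak solution of \eqref{wave}. The following estimates hold with positive constants $\gamma$, $C$, $C_m$ that do not depend on $z$.

\smallskip
{\rm(i)} If $g'(0)>0$, in particular if $g$ is linear, then
\begin{equation}\label{dec-exp}
\forall t\ge0,\qquad E_p(t)\le 3E_p(0)\,e^{-\gamma t}.
\end{equation}

{\rm(ii)} If $H(s):=g_0(s)/s$ is nondecreasing on $(0,\eta]$ for some $\eta\in(0,1]$, then
\begin{equation}\label{dec-gen}
\forall t\ge1,\qquad E_p(t)\le C\,(1+E_p(0))\,\bigl(g_0^{-1}(1/t)\bigr)^{p}.
\end{equation}
Furthermore, for all $m\ge1$ and $s\ge\eta^{-1/m}$,
\begin{equation}\label{dec-m}
E_p(t)\le\frac{C_m\,(1+E_p(0))}{s^{mp}}
\qquad\text{whenever}\qquad t\ge\frac{2s}{H\bigl((2s)^{-m}\bigr)} .
\end{equation}

{\rm(iii)} If $g_0(s)=\alpha s^q$ on $[0,1]$ for some $q>1$, then
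\begin{equation}\label{dec-pol}
\forall t\ge1,\qquad E_p(t)\le C\,(1+E_p(0))\,t^{-p/(q-1)}.
\end{equation}
\end{Theorem}

In \eqref{dec-gen} we put $g_0^{-1}(y):=\inf\{s\in(0,1]:g_0(s)\ge y\}$, with $\inf\emptyset:=1$. This is the usual inverse when $y>0$ lies in the range of $g_0$.

Parts (i) and (ii) contain Theorems 2.4 and 2.5 of \cite{CKMM}. The function $s(t)$ used there is defined by equality in the condition of \eqref{dec-m}, and the time $t_m$ corresponds to $s=\eta^{-1/m}$. For $p>2$, the estimates \eqref{dec-gen} and \eqref{dec-m} are proved in \cite{CKMM} with $p-\delta$ in place of $p$ in the exponents, for any $\delta>0$. This is weaker, since $g_0^{-1}\le1\le s$.

\medskip
\noindent\underline{The two standard examples.}
\begin{itemize}
\item For $g_0(s)=\alpha s^q$, the rate found in \cite{CKMM} is $t^{\delta-p/(q-1)}$. Part (iii) allows $\delta=0$, and its exponent cannot be improved (Remark \ref{rem-sharp}).
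\item For $g_0(s)=\alpha e^{-\alpha/s^q}$ with $q>0$, estimate \eqref{dec-gen} gives, for every $p\in(1,\infty)$,
\[
\forall t\ge2,\qquad E_p(t)\le C\,(1+E_p(0))\,(\ln t)^{-p/q}.
\]
\end{itemize}

\subsection{Organization of the paper}\hfill
\begin{itemize}
\item Section \ref{sec-earlier} discusses earlier work and the origin of the ideas we use.
\item Section \ref{sec-riemann} integrates \eqref{wave} along the characteristics.
\item Section \ref{sec-proof} contains the proof of Theorem \ref{thm}.
\end{itemize}
The proofs do not rely on any result from the references.

\section{Comparison with earlier results}\label{sec-earlier}

\subsection{The $L^2$ framework}\hfill

Our overall scheme is classical when $p=2$. Rauch and Taylor \cite{RT} obtained exponential decay for the linearly damped string from an observability inequality. Haraux \cite{Har89} showed that it is enough to observe the undamped equation and to treat the damping as a source term. Alabau-Boussouira and Ammari \cite{AA} extended this principle to nonlinear feedbacks.

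Deriving decay rates from an inequality between the energies at the two ends of a time window goes back to Nakao \cite{Nakao} and to Lasiecka and Tataru \cite{LT}. The separation of small and large velocities at an adjustable threshold is taken from Martinez \cite{Mar}, and is also used in \cite{CKMM}.

More recently, Coron \cite{Coron} constructed an explicit strict Lyapunov function for linear $g$ and $p=2$. He lists the $L^p$ and the nonlinear settings as directions for further work.

\subsection{The $L^p$ framework}\hfill

The monotonicity of $E_p$ is due to Haraux \cite{Har09}. Chitour, Marx and Prieur \cite{CMP} proved exponential decay on bounded sets of data for $p\ge2$, essentially when $g'(0)>0$. Kafnemer, Mebkhout, Jean and Chitour \cite{KMJC} treated linear $g$ for all $p\in(1,\infty)$ by multipliers. These two papers construct solutions from d'Alembert's formula, as we do.

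The only earlier proof known to us of estimates like (ii) for $p\ne2$ is that of \cite{CKMM}. It uses three multipliers, one of which solves an auxiliary elliptic problem, together with a time weight and an integral inequality from \cite{Mar}. For $p>2$ this inequality is applied repeatedly, which causes the loss $\delta$. For $p<2$ the multiplier estimates are carried out again for a modified energy, with the help of convex conjugates. Lemmas \ref{lem-obs} and \ref{lem-point} below, followed by a geometric iteration, replace all these steps.

The work closest to ours in method is that of Chitour and Nguyen \cite{CN}. They prove uniform exponential decay in $X_p$, $1<p<\infty$, for a linear damping $b(t,x)z_t$, where $b\ge0$ is bounded and has a positive lower bound on $\R_+\times\omega$. Applied with $b=a\,g(z_t)/z_t$, their Theorem 1.1 already gives the uniform exponential decay in (i), so that this part of our statement is not new. It does not apply when $g'(0)=0$.

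The idea that the dissipation controls differences of translates of the Riemann invariants, and hence their distance to their mean, is found in \cite{CN}. There it takes two lemmas, valid for several boundary conditions: a local analysis along characteristics, and an argument inspired by the John--Nirenberg theory. For fixed ends, working on the circle during exactly one period reduces these to the two short estimates \eqref{poincare} and \eqref{trace}. Moreover, \cite{CKMM,CN,KMJC} all separate the case $p<2$, and Lemma \ref{lem-point} makes this unnecessary.

\subsection{Open questions}\hfill

Theorem \ref{thm} answers the questions of \cite[Section 3.3]{CKMM} about $\delta=0$. We leave two others untouched.
\begin{itemize}
\item The endpoints $p=1$ and $p=\infty$ are not covered. Lemma \ref{lem-point} relies on the strict convexity of $|s|^p$ and is false for $p=1$.
\item The lower bound in Remark \ref{rem-sharp} uses data that depend on $t$. We do not decide whether a single solution decays exactly at the rate \eqref{dec-pol}.
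\end{itemize}

\section{Riemann invariants and well-posedness}\label{sec-riemann}

The material of this section is standard. We include it in order to work directly with weak solutions.

\subsection{Riemann invariants}\hfill

Let $\T:=\R/2\mathbb Z$, and write $\|\cdot\|$ for the norm of $L^p(\T)$. Given a weak solution $z$, extend $z$ and $h:=a\,g(z_t)$ to odd, $2$-periodic functions of $x$. Since $|g(s)|\le\beta|s|$, we have $h\in L^\infty_{\rm loc}(\R_+;L^p(\T))$.

The equation $z_{tt}-z_{xx}=-h$ holds on all of $(0,\infty)\times\T$. Indeed, in the identity $\iint(z_t\varphi_t-z_x\varphi_x-h\varphi)=0$, the even part of a test function $\varphi$ contributes nothing. Its odd part vanishes at $x=0$ and $x=1$, so it is admissible on $(0,1)$ by density.

Set $\rho:=z_x+z_t$ and $\xi:=z_x-z_t$. Since $z_x$ is even with mean zero and $z_t$ is odd,
\begin{equation}\label{parity}
\xi(t,x)=\rho(t,-x),\qquad \int_\T\rho(t,x)\,dx=0,\qquad E_p(t)=\frac1p\|\rho(t)\|^p .
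\end{equation}
The equation reads $\rho_t-\rho_x=-h$, that is, $\partial_t[\rho(t,y-t)]=-h(t,y-t)$. Hence, after modifying $\rho$ on a null set,
\begin{equation}\label{char}
\rho(t,y-t)=\rho_0(y)-\int_0^t h(\tau,y-\tau)\,d\tau
\end{equation}
for some $\rho_0\in L^p(\T)$, almost every $y$ and all $t\ge0$. In particular $\rho$ belongs to $C(\R_+;L^p(\T))$. Thus $(z,z_t)\in C(\R_+;X_p)$, \eqref{parity} holds for every $t$, and $\rho_0=z_0'+z_1$.

\subsection{The energy of weak solutions is nonincreasing}\hfill

Let $f(s):=\operatorname{sgn}(s)|s|^{p-1}$ be the derivative of $|s|^p/p$. It is continuous and strictly increasing.

\begin{Proposition}\label{prop-energy}
For $0\le S\le T$,
\begin{equation}\label{dissip}
E_p(S)-E_p(T)=\int_S^T\!\!\int_0^1 a\,g(z_t)\bigl(f(\rho)-f(\xi)\bigr)\,dx\,dt ,
\end{equation}
and the integrand is nonnegative.
\end{Proposition}

\begin{proof}
For almost every $y$, \eqref{char} is absolutely continuous in $t$, and the derivative of $\frac1p|\rho(t,y-t)|^p$ is $-(hf(\rho))(t,y-t)$. This function is integrable on $(S,T)\times\T$ by H\"older's inequality, so $E_p(S)-E_p(T)=\int_S^T\!\int_\T hf(\rho)$. As $h$ is odd, this is \eqref{dissip}. Both $g(z_t)$ and $f(\rho)-f(\xi)$ have the sign of $\rho-\xi=2z_t$.
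\end{proof}

\subsection{Existence and uniqueness for Lipschitz $g$}\label{sec-exist}\hfill

For $r\in L^p(\T)$, let $G(r)$ be the odd function equal to $a(x)\,g\bigl(\frac{r(x)-r(-x)}2\bigr)$ on $(0,1)$. If $g$ is globally Lipschitz, then so is $G:L^p(\T)\to L^p(\T)$. Given $(z_0,z_1)\in X_p$, Picard iteration yields a unique $\rho\in C(\R_+;L^p(\T))$ satisfying \eqref{char} with $h=G(\rho)$ and $\rho_0=z_0'+z_1$. This proves uniqueness.

The even and odd parts of $\rho$ satisfy $\rho^{\rm e}_t=\rho^{\rm o}_x$ and $\rho^{\rm o}_t=\rho^{\rm e}_x-h$. Therefore the odd periodic function $z:=z_0+\int_0^t\rho^{\rm o}\,d\tau$ has $z_t=\rho^{\rm o}$ and $z_x=\rho^{\rm e}$, and it solves \eqref{wave}.

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

\subsection{The key inequality on the energy}\hfill

For $\eps\ge0$, we measure the strength of the feedback at velocities larger than $\eps$ by
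\[
\kappa(\eps):=\inf_{|s|>\eps}\frac{g(s)}s\in[0,\beta].
\]
The next lemma says that, down to a level of order $\eps^p$, the energy decays exponentially at a rate proportional to $\kappa(\eps)$.

\begin{Lemma}\label{lem-key}
There is a constant $K\ge\max(1,\beta)$, depending only on $p$, $a$ and $\beta$, such that for all $t\ge0$ and $\eps\ge0$,
\begin{equation}\label{step}
E_p(t)-E_p(t+2)\ge\frac{\kappa(\eps)}K\bigl(E_p(t)-K\eps^p\bigr),
\end{equation}
and consequently
\begin{equation}\label{master}
E_p(t)\le K\eps^p+3E_p(0)\,e^{-\kappa(\eps)t/(2K)} .
\end{equation}
\end{Lemma}

We state the two estimates behind it, deduce Lemma \ref{lem-key} and the theorem, and prove the two estimates last.

\subsection{Two auxiliary estimates}\hfill

\begin{Lemma}\label{lem-obs}
There is a constant $K_1>0$, depending only on $p$, $a$ and $\beta$, such that
\[
\forall S\ge0,\qquad E_p(S)\le K_1\int_S^{S+2}\!\!\int_0^1a\,|z_t|^p\,dx\,dt .
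\]
\end{Lemma}

\begin{Lemma}\label{lem-point}
For every $\theta>0$ there is $C_\theta>0$, depending only on $\theta$ and $p$, such that
\[
\forall u,v\in\R,\qquad
\Bigl|\frac{u-v}2\Bigr|^p\le\theta\,\frac{|u|^p+|v|^p}p+C_\theta\,\frac{u-v}2\bigl(f(u)-f(v)\bigr).
\]
\end{Lemma}

\subsection{Proof of Lemma \ref{lem-key} assuming Lemmas \ref{lem-obs} and \ref{lem-point}}\hfill

Write $\kappa=\kappa(\eps)$. Since $E_p$ is nonincreasing, we may assume that $\kappa>0$. Almost everywhere,
\[
|z_t|^p\le\eps^p+\theta\,\frac{|\rho|^p+|\xi|^p}p+\frac{C_\theta}\kappa\,g(z_t)\bigl(f(\rho)-f(\xi)\bigr).
\]
Where $|z_t|\le\eps$, this holds because all the terms are nonnegative. Elsewhere $|z_t|\le|g(z_t)|/\kappa$, and it follows from Lemma \ref{lem-point} with $(u,v)=(\rho,\xi)$.

Multiply by $a$ and integrate over $(t,t+2)\times(0,1)$. By Lemma \ref{lem-obs} and Proposition \ref{prop-energy},
\[
E_p(t)\le 2K_1\|a\|_\infty\bigl(\eps^p+\theta E_p(t)\bigr)+\frac{K_1C_\theta}\kappa\bigl(E_p(t)-E_p(t+2)\bigr).
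\]
With $\theta:=1/(4K_1\|a\|_\infty)$, the term containing $\theta E_p(t)$ equals $E_p(t)/2$ and is absorbed on the left. This proves \eqref{step} with $K:=\max(1,\beta,4K_1\|a\|_\infty,2K_1C_\theta)$.

By \eqref{step}, the numbers $e_j:=E_p(2j)-K\eps^p$ satisfy $e_{j+1}\le(1-\kappa/K)e_j$. As $\kappa\le K$, we get
\[
e_j\le(1-\kappa/K)^je_0\le e^{-j\kappa/K}E_p(0).
\]
Taking $j=\lfloor t/2\rfloor\ge t/2-1$ and using $E_p(t)\le E_p(2j)$ gives \eqref{master}. \qed

\subsection{Proof of Theorem \ref{thm}, part (i)}\hfill

The function $g(s)/s$ is continuous and positive on $\R\setminus\{0\}$, has a positive limit at $0$, and is at least $\alpha$ for $|s|\ge1$. Hence $\kappa(0)>0$, and \eqref{dec-exp} is \eqref{master} with $\eps=0$. \qed

\subsection{Proof of Theorem \ref{thm}, part (ii)}\hfill

Let $\eps\in(0,1]$ and $c_0:=\min(\alpha,g_0(\eta))/\beta\in(0,1]$. If $\eps<|s|\le\eta$, then $g(s)/s\ge H(|s|)\ge H(\eps)$. If $|s|>\eta$, then $g(s)/s\ge c_0\beta\ge c_0H(\eps)$. Hence $\kappa(\eps)\ge c_0H(\eps)$.

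Since $r^{mp}e^{-c_0r/(2K)}$ is bounded for $r>0$, it follows from \eqref{master} that
\[
tH(\eps)\ge\eps^{-1/m}\quad\Longrightarrow\quad E_p(t)\le C_m(1+E_p(0))\,\eps^p .
\]
The choice $\eps=(2s)^{-m}$ gives \eqref{dec-m}. For $m=1$ the condition on the left reads $g_0(\eps)\ge1/t$, and the infimum over such $\eps$ gives \eqref{dec-gen}. If there is no such $\eps$, then \eqref{dec-gen} follows from $E_p(t)\le E_p(0)$. \qed

\subsection{Proof of Theorem \ref{thm}, part (iii)}\hfill

Now $\kappa(\eps)\ge\alpha\eps^{q-1}$ for $0\le\eps\le1$. Put $\nu:=(q-1)/p$ and
\[
y_j:=\frac{E_p(2j)}{1+E_p(0)}\le1 .
\]
Apply \eqref{step} with $t=2j$ and $\eps^p=y_j/(2K)$. Since $K\eps^p\le E_p(2j)/2$, we obtain $y_j-y_{j+1}\ge c\,y_j^{1+\nu}$, where $c:=\alpha(2K)^{-1-\nu}$. As long as $y_{j+1}>0$, the convexity of $y\mapsto y^{-\nu}$ gives
\[
y_{j+1}^{-\nu}-y_j^{-\nu}\ge\nu\,y_j^{-1-\nu}(y_j-y_{j+1})\ge c\nu .
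\]
Thus $y_j\le(1+c\nu j)^{-1/\nu}$ for all $j$, and \eqref{dec-pol} follows with $j=\lfloor t/2\rfloor$. \qed

\subsection{Proof of Lemmas \ref{lem-obs} and \ref{lem-point}}\hfill

\subsubsection{Proof of Lemma \ref{lem-obs}}\hfill

The equation is autonomous, so we may take $S=0$. Let $J:=\int_0^2\!\int_0^1a|z_t|^p\,dx\,dt$, and consider the $1$-periodic function
\[
d(x):=\|\rho_0(\cdot+2x)-\rho_0\|=\|\rho_0(\cdot+x)-\rho_0(\cdot-x)\| .
\]
Fix an integer $n\ge1$ and an interval $I\subset\omega$ of length $1/n$.

Since $\rho_0$ has mean zero, $\rho_0=\int_0^1\bigl(\rho_0-\rho_0(\cdot+2x)\bigr)\,dx$. The triangle inequality gives $d(nx)\le n\,d(x)$, the usual subadditivity of a modulus of continuity. When $x$ runs over $I$, the point $nx$ runs over a full period of $d$. Therefore
\begin{equation}\label{poincare}
\|\rho_0\|\le\int_0^1d(x)\,dx=n\int_Id(nx)\,dx\le n^2\int_Id(x)\,dx .
\end{equation}

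Next let $R(y):=\int_0^2|h(\tau,y-\tau)|\,d\tau$. By \eqref{char}, for almost every $(t,x)\in(0,2)\times\T$,
\[
|\rho(t,\pm x)-\rho_0(t\pm x)|\le R(t\pm x).
\]
Since $2z_t(t,x)=\rho(t,x)-\rho(t,-x)$, it follows that
\[
|\rho_0(t+x)-\rho_0(t-x)|\le2|z_t(t,x)|+R(t+x)+R(t-x).
\]
Taking the $L^p$ norm in $t$ over the period $(0,2)$, we get, for almost every $x$,
\begin{equation}\label{trace}
d(x)\le2\|z_t(\cdot,x)\|_{L^p(0,2)}+2\|R\| .
\end{equation}

Finally, H\"older's inequality and the bounds $a\ge a_0$ on $I$ and $|g(s)|\le\beta|s|$ give
\[
\int_I\|z_t(\cdot,x)\|_{L^p(0,2)}\,dx\le(J/a_0)^{1/p}
\]
and
\[
\|R\|^p\le2^{p-1}\int_0^2\!\!\int_\T|h|^p\,dx\,dt\le(2\beta)^p\|a\|_\infty^{p-1}J .
\]
Inserting \eqref{trace} in \eqref{poincare}, we conclude that $E_p(0)=\frac1p\|\rho_0\|^p\le K_1J$. \qed

\subsubsection{Proof of Lemma \ref{lem-point}}\hfill

The three terms are nonnegative and homogeneous of degree $p$, so it suffices to work on the curve $|u|^p+|v|^p=p$. There is nothing to prove where the left-hand side is less than $\theta$. The rest of the curve is compact and does not meet the diagonal $u=v$. On it the left-hand side is bounded, while the continuous positive function $(u-v)(f(u)-f(v))$ has a positive lower bound. \qed

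\medskip
The proof of Theorem \ref{thm} is complete.

\begin{Remark}\label{rem-sharp}
The exponent in \eqref{dec-pol} is the best possible. Take $g(s)=s\min(1,|s|^{q-1})$, $z_0=0$ and $z_1\equiv\lambda>0$, and solve \eqref{wave} in $X_{pq}\subset X_p$ as in Section \ref{sec-exist}. Since $E_{pq}$ is nonincreasing,
\[
\|h(\tau)\|\le\|a\|_\infty\|\rho(\tau)\|_{L^{pq}(\T)}^q\le2^{1/p}\|a\|_\infty\lambda^q .
\]
As $\|\rho_0\|=2^{1/p}\lambda$, formula \eqref{char} gives $\|\rho(t)\|\ge(1-\|a\|_\infty t\lambda^{q-1})\|\rho_0\|$. Given $t\ge1$, choose $\lambda^{q-1}=1/(2\|a\|_\infty t)$. Then $E_p(0)$ is bounded independently of $t$, and
\[
E_p(t)\ge2^{-p}E_p(0)=c\,t^{-p/(q-1)}
\]
with $c>0$ independent of $t$.
\end{Remark}

\end{document}
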